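# Overlap weighting versus inverse probability weighting in randomized clinical trials with many covariates

Claude

*Autonomous unpublished manuscript*

**Summary.** In a randomized trial with a fixed number of covariates, inverse probability weighting (IPW) and overlap weighting (OW) are asymptotically equivalent, yet OW has been more precise in simulations. We prove that the equivalence fails when the number of covariates $p$ grows with the sample size $N$, and that the two methods can differ in their rate of convergence and even in consistency. Over arbitrary covariates and bounded outcomes, OW is uniformly consistent if and only if $p=o(N)$. In contrast, polylogarithmically many covariates can make IPW inconsistent, at every allocation ratio. For equal allocation, a linear outcome model and $p/N\to\kappa\in(0,1/2)$, we obtain exact results. With normal covariates, OW is strictly more efficient than IPW at every $\kappa$, by a factor that diverges as $\kappa\to1/2$. With elliptical covariates, we determine the tail index of the fitted inverse probability weights. For multivariate $t$ covariates, IPW is polynomially slower than root-$N$ at every $\kappa>0$ and is inconsistent when $\kappa$ is near $1/2$. OW keeps the root-$N$ rate throughout, and does so for nonlinear and binary outcomes under a condition on effect heterogeneity.

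## 1 Introduction

Randomization makes the difference in means unbiased, but it leaves some imbalance in the baseline covariates of any single trial. Adjusting for this imbalance can improve precision. One approach is outcome regression, such as the analysis of covariance (ANCOVA) [1,2]. Another is weighting by an estimated propensity score, most often through inverse probability weighting (IPW) [3,4]. Weighting is attractive because it can be completed before any outcome is seen, and because it keeps the marginal estimand.

Zeng et al. [5] proposed using the overlap weights [6] for this purpose. With a logistic propensity model, overlap weighting (OW) balances the covariate means exactly. They proved that OW, IPW and the fully interacted ANCOVA have the same asymptotic variance when the number of covariates $p$ is fixed. Their recommendation of OW over IPW therefore rests on simulations and a heuristic argument. Raad et al. [7] also reported difficulties with IPW in small trials, and a recent review describes the advantage of OW as surprising [8]. Theory for fixed $p$ cannot tell whether this advantage is general, or how large it can be.

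A natural way to study small trials is to let $p$ grow with the sample size $N$. This has been done for regression adjustment [9,10]. For IPW with sub-Gaussian covariates, Su et al. [11] identified a bias that matters once $p$ exceeds $\sqrt N$. Yadlowsky [12], Jiang et al. [13] and Celentano and Wainwright [14] studied observational data with $p$ proportional to $N$. Slow rates for IPW are also known when the true propensity score approaches zero or one [15]. To our knowledge, none of these works compares OW with IPW, or finds the tail of the inverse probability weights produced by fitting a propensity score that is in truth constant.

In this paper, we show that the choice between the two weights has first-order consequences. In Section 2, we make no assumption on the covariates and establish an exponential gap between the numbers of covariates that the two methods can be guaranteed to handle. In Section 3, we treat equal allocation with $p$ proportional to $N$. We derive the asymptotic variance of OW, identify three regimes for IPW, and prove that OW dominates IPW for normal covariates. Section 4 discusses the scope of the results. Proofs are given in the Appendices.

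## 2 Propensity score weighting with arbitrary covariates

### 2.1 The Two Estimators

Patient $i=1,\dots,N$ has covariates $X_i\in\mathbb R^p$ and potential outcomes $Y_i(0),Y_i(1)$. The assignments $Z_i$ are independent Bernoulli$(r)$ variables, with $0<r<1$, and are independent of the covariates and potential outcomes. We observe $Y_i=Y_i(Z_i)$ and write $s_i=2Z_i-1$.

Let $\hat e_i$ be the fitted probability from the maximum likelihood logistic regression of $Z_i$ on $(1,X_i)$. If the maximum is not attained, $\hat e_i$ is the unique limit of the fitted probabilities along a maximizing sequence. The overlap weight and the inverse probability weight are, respectively,
$$
v_i=|Z_i-\hat e_i|,\qquad w_i=1/(1-v_i).
$$
The score equations express the exact balance property of OW:
$$
\sum_{i=1}^N s_iv_i\,(1,X_i^T)^T=0. \tag{1}
$$

For either method, let $a_i$ be the weight of patient $i$ divided by the total weight in that patient's arm, with $0/0=0$. Define
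$$
\hat\tau=\sum_{i=1}^N s_ia_iY_i,\qquad Q=\sum_{i=1}^N a_i^2 .
$$
A superscript OW or IPW indicates the method. These $\hat\tau$ are the Hájek estimators of [3,5]. The quantity $Q$ is the sum of the reciprocal Kish effective sample sizes of the two arms.

### 2.2 How Many Covariates Can Be Adjusted For

Treat the covariates and potential outcomes as fixed, and let $\tau=N^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. Let $\mathcal M(N,p)$ be the supremum of $E(\hat\tau-\tau)^2$ over all covariates in $\mathbb R^p$ and all potential outcomes in $[0,1]$.

**Theorem 1.** *(Worst-case accuracy)* There is a constant $C$, depending only on $r$, such that the following hold.

(a) For $1\le p\le N$,
$$
\Big(\frac pN\Big)^2\le \mathcal M^{\rm OW}(N,p)\le C\,\frac pN\log\frac{eN}{p}.
$$
Hence OW is uniformly consistent if and only if $p=o(N)$.

(b) We have $\liminf_{N\to\infty}\mathcal M^{\rm IPW}(N,p)>0$ if $r\ne1/2$ and $p\ge C\log N\log\log N$, or if $r=1/2$ and $p\ge C(\log N)^8$.

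At the dimensions where IPW already fails, the mean squared error of OW is $1/N$ up to logarithms. The reason is that overlap weights are bounded, so only the average error of the fitted scores matters. For IPW, one badly fitted patient can take over an entire arm. The designs in part (b) are constructed for this purpose and have very unequal leverages. The next section shows that the same failure occurs under standard covariate distributions.

## 3 Efficiency considerations with proportionally many covariates

### 3.1 The Limit of the Fitted Weights

From now on $r=1/2$ and $p/N\to\kappa\in(0,1/2)$. The value $1/2$ is the threshold above which the two arms become linearly separable [16]. The covariates are independent and elliptical:
$$
X_i=\mu+R_i\Sigma^{1/2}\xi_i,\qquad \xi_i\sim\mathcal N(0,I_p). \tag{2}
$$
Here $\Sigma$ is positive definite. The scales $R_i$ are independent of the $\xi_i$ and are copies of a fixed variable $R>0$ with $E(R^5)+E(R^{-1})<\infty$. Normal covariates correspond to $R\equiv1$.

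Define
$$
v(u)=1/(1+e^u),\qquad \omega(u)=v(u)\{1-v(u)\}.
$$
For $h\in\mathbb R$ and $q\ge0$, let $u(h,q)$ be the unique root of $u=h+q\,v(u)$. For $\sigma,\gamma>0$ and a standard normal $G$ independent of $R$, put
$$
U=u(\sigma RG,\gamma R^2),\qquad V=v(U),\qquad W=1/(1-V)=1+e^{-U}.
$$
Consider the equations
$$
E\left\{\frac{\gamma R^2\omega(U)}{1+\gamma R^2\omega(U)}\right\}=\kappa,\qquad E(UV)=0. \tag{3}
$$
Let $u_i=s_i\,\mathrm{logit}(\hat e_i)$ be the fitted margin, so that $v_i=v(u_i)$ and $w_i=1+e^{-u_i}$.

**Proposition 1.** *(Limit of the weights)*

(a) Equations (3) have a unique solution $(\sigma,\gamma)\in(0,\infty)^2$.

(b) For bounded continuous $F$, we have $N^{-1}\sum_iF(s_i,R_i,u_i)\to E\,F(S,R,U)$ in probability, where $S$ is an independent fair sign.

(c) The ratio $\alpha=\sigma^2/\gamma$ exceeds one. Both $\alpha$ and $\sigma$ tend to infinity as $\kappa\uparrow1/2$.

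Proposition 1 is a tool for what follows. For $R\equiv1$, (3) is equivalent to the system of Sur, Chen and Candès [17], and $\alpha$ is their rescaling constant for the likelihood ratio test. Our proof uses the leave-one-out method of [17,18], carried far enough to control the most extreme margins.

Except in Theorem 2(b), outcomes follow the linear model
$$
Y_i(z)=\beta_0+\tau z+X_i^T\beta+\varepsilon_i,\qquad \varepsilon_i\sim\mathcal N(0,\sigma_y^2). \tag{4}
$$
The errors are independent of each other and of $(X,Z)$, $\sigma_y>0$ is fixed, and $\beta^T\Sigma\beta$ is bounded. The unadjusted estimator has $NQ\to4$, so the following quantities measure the variance inflation caused by the weights:
$$
D^{\rm OW}=\frac{E(V^2)}{(EV)^2},\qquad D^{\rm IPW}=\frac{E(W^2)}{(EW)^2}.
$$

### 3.2 Overlap Weighting

**Theorem 2.** *(Root-$N$ consistency of OW)*

(a) $NQ^{\rm OW}\to4D^{\rm OW}$ in probability. Under (4),
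$$
\sqrt N(\hat\tau^{\rm OW}-\tau)\to\mathcal N(0,4\sigma_y^2D^{\rm OW})\quad\text{in distribution}.
$$

(b) Instead of (4), suppose only that $(X_i,Y_i(0),Y_i(1))$ are independent and identically distributed, with $E\{Y_i(z)^2\}$ bounded uniformly in $N$. Let $\varrho=\|\Sigma^{-1/2}(X-\mu)\|$, $\tau(\varrho)=E\{Y(1)-Y(0)\mid\varrho\}$ and $\tau=E\{\tau(\varrho)\}$. Then
$$
\hat\tau^{\rm OW}-\tau=O_P\big(N^{-1/2}+[\mathrm{Var}\{\tau(\varrho)\}]^{1/2}\big).
$$

Part (b) allows binary outcomes and arbitrary nonlinear outcome surfaces. The second term arises because OW gives less weight to patients far from the center of the covariate distribution. It vanishes for constant effects and for linear treatment-by-covariate interactions.

### 3.3 Inverse Probability Weighting

The behavior of IPW depends on the tail of $R$. Assume either that $R$ is bounded, in which case we set $\lambda=\infty$, or that $R$ has a density $f$ with
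$$
t^{-2}\log f(t)\to-\lambda\quad(t\to\infty),\qquad 0\le\lambda<\infty .
$$
The multivariate $t$ distribution with more than five degrees of freedom has $\lambda=0$, as do lognormal scale mixtures. The multivariate Laplace distribution has $0<\lambda<\infty$. Define
$$
\zeta=\frac{\gamma+\sqrt{\gamma^2+2\lambda\sigma^2}}{\sigma^2}\in(0,\infty]. \tag{5}
$$
Lemma 3 in Appendix C shows that $\zeta$ is the tail index of $W$.

**Theorem 3.** *(Three regimes of IPW)* Assume (4).

(a) If $\zeta>2$, then $NQ^{\rm IPW}\to4D^{\rm IPW}$ in probability and $\hat\tau^{\rm IPW}-\tau=O_P(N^{-1/2})$. For every $x>0$,
$$
\limsup_N\Pr\big(\sqrt N|\hat\tau^{\rm IPW}-\tau|\le x\big)\le\Pr\big\{|\mathcal N(0,4\sigma_y^2D^{\rm IPW})|\le x\big\}.
$$
When $\beta=0$, $\sqrt N(\hat\tau^{\rm IPW}-\tau)$ converges to this normal distribution.

(b) If $1\le\zeta\le2$, then $|\hat\tau^{\rm IPW}-\tau|=N^{1/\zeta-1+o_P(1)}$.

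(c) If $\zeta<1$, then $E(Q^{\rm IPW})\to2(1-\zeta)$ and $\hat\tau^{\rm IPW}$ is inconsistent. When $\beta=0$, its mean squared error tends to $2\sigma_y^2(1-\zeta)$.

(d) If $\lambda=0$, then $\zeta=2/\alpha<2$ for every $\kappa\in(0,1/2)$. For every finite $\lambda$, $\zeta\to0$ as $\kappa\uparrow1/2$.

For multivariate $t$ covariates, adjusting by IPW for any positive fraction of $N$ covariates therefore destroys the root-$N$ rate. This happens although the true propensity score is $1/2$, the propensity model is correctly specified, and the unadjusted estimator is root-$N$ consistent.

The exponent has a simple interpretation. A patient with scale $R$ has out-of-sample margin $\sigma RG$. If the patient is badly misclassified, including them in the fit raises this margin by about $\gamma R^2$. The minimum of $\sigma RG+\gamma R^2$ over $R$ is $-\alpha G^2/4$ for $G<0$. Among $N$ patients, $G^2$ reaches about $2\log N$, so when $\lambda=0$ the largest weight is about $N^{\alpha/2}$. The classical value $\alpha=1$ lies exactly on the boundary of the root-$N$ regime, and any overfitting crosses it.

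### 3.4 Comparison for Normal Covariates

**Theorem 4.** *(OW dominates IPW)* Let $R\equiv1$.

(a) For every $\kappa\in(0,1/2)$,
$$
\frac1{1-\kappa}<D^{\rm OW}<\frac1{4E(V^2)}<D^{\rm IPW}<\infty .
$$
Consequently, under (4), for every $\beta$ and every $x>0$,
$$
\limsup_N\Pr\big(\sqrt N|\hat\tau^{\rm IPW}-\tau|\le x\big)<\lim_N\Pr\big(\sqrt N|\hat\tau^{\rm OW}-\tau|\le x\big).
$$

(b) As $\kappa\uparrow1/2$, $D^{\rm OW}\to\pi$ and $D^{\rm IPW}\to\infty$.

Theorem 4 establishes, in this limit, the ordering that Zeng et al. [5] observed with normal covariates and equal allocation. Their explanation was that OW removes the residual covariate imbalance left by IPW. That is not the only cause, since OW wins even when $\beta=0$ and imbalance is irrelevant. It achieves exact balance and also has the larger effective sample size.

## 4 Discussion

The two weights are computed from the same logistic fit, yet they can lead to very different estimators. Our results support using OW rather than IPW whenever a propensity score is fitted to a trial with more than a few covariates. They do not show that OW beats regression adjustment. Under (4) with normal covariates, the main-effects ANCOVA has variance inflation $1/(1-\kappa)$, which is smaller than $D^{\rm OW}$. The ratio of the two tends to $\pi/2$ at the separation threshold.

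Several questions remain open. First, Section 3 assumes equal allocation, and Theorem 4 assumes normal covariates. We have not proved dominance for unequal allocation or for other light-tailed distributions. Second, Theorem 1(b) bounds the dimension at which IPW can fail but does not determine its exact order. Third, in Theorem 3(a) we only bound the additional variance of IPW caused by residual imbalance when $\beta\ne0$. Lastly, Theorem 3 is asymptotic and does not say how large a trial must be for the slower rate to be visible.

## Appendix A: Proof of Theorem 1

Throughout the Appendices, $c$ and $C$ are positive constants that may change from line to line. Let $H(x)=-x\log x-(1-x)\log(1-x)$. By convex duality, $(v_i)$ is the unique maximizer of $\sum_iH(v_i)$ over $[0,1]^N$ subject to (1). The maximal log-likelihood is $-\sum_iH(v_i)$.

### A.1 Part (a)

Let $\Lambda$ be the maximal log-likelihood minus the log-likelihood of the constant score $r$. Since $\sum_iZ_i=\sum_i\hat e_i$, Pinsker's inequality gives
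$$
\Lambda=\sum_i\mathrm{KL}(\hat e_i\|r)\ge2\sum_i(\hat e_i-r)^2 .
$$

We claim that $E\Lambda\le Cp\log(eN/p)$. A sharp version is due to Chardon, Pathak and Zhivotovskiy [19], and we include a short proof. We have $Ee^\Lambda=\sum_z\sup_\theta P_\theta(z)$, where $P_\theta$ is the logistic model for the assignment vector $z$. Put $K=\lceil N/p\rceil+1$. Group the parameters according to the intervals $[j_i/K,(j_i+1)/K)$ that contain the $N$ probabilities. By Sauer's lemma there are at most $\{eNK/(p+1)\}^{p+1}$ groups. Within a group,
$$
P_\theta(z)\le\prod_i\{(j_i+1)/K\}^{z_i}(1-j_i/K)^{1-z_i},
$$
and the right side sums over $z$ to $(1+1/K)^N\le e^p$. Jensen's inequality proves the claim.

Divide the two numerators and two denominators of $\hat\tau^{\rm OW}$ by $N$. Replacing $\hat e_i$ by $r$ changes each by at most $(\Lambda/2N)^{1/2}$. After this replacement each has variance at most $1/N$. The denominators have mean $r(1-r)$, and the numerators have mean $r(1-r)N^{-1}\sum_iY_i(z)$. If $\hat\mu=A/B\in[0,1]$, then
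$$
B_0\,|\hat\mu-A_0/B_0|\le|A-A_0|+|B-B_0| .
$$
Hence $E(\hat\tau^{\rm OW}-\tau)^2\le C(E\Lambda+1)/N$, which proves the upper bound.

For the lower bound, give each of $p$ patients their own indicator covariate. Their overlap weights are zero by (1). Set $Y_i(1)=1$ for these patients and all other potential outcomes to zero. Then $\hat\tau^{\rm OW}=0$ and $\tau=p/N$.

### A.2 Part (b) for Unequal Allocation

By symmetry, assume $r<1/2$. Put $\delta=(1-2r)/4$, $k=\lceil C_1\log\log N\rceil$ and $m=\lceil C_2k\log N\rceil$. Form $m$ groups of $k$ patients, and let covariate $j$ be the indicator of group $j$. One further patient, labelled $0$, has all $m$ covariates equal to $\delta$. Everyone else has covariate vector zero.

Let $K_j$ be the number treated in group $j$. For large $C_1$, Hoeffding's inequality shows that $|K_j/k-r|\le r/2$ for all $j$ with probability tending to one. By (1), the fitted intercept is $\hat b=\mathrm{logit}(r)+O_P(N^{-1/2})$. The fitted probability in group $j$ is $\{K_j+\delta(Z_0-\hat e_0)\}/k$. Therefore
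$$
\mathrm{logit}(\hat e_0)\le\hat b+\delta\sum_{j=1}^m\Big\{\mathrm{logit}\frac{K_j+\delta}{k}-\hat b\Big\}.
$$

Let $\Xi_j=\mathrm{logit}\{(K_j+\delta)/k\}-\mathrm{logit}(r)$ if $|K_j/k-r|\le r/2$, and let $\Xi_j=0$ otherwise. These variables are independent. A Taylor expansion gives
$$
E\,\Xi_j=\frac{\delta+r-1/2}{kr(1-r)}+O(k^{-3/2})\le-\frac ck,\qquad \mathrm{Var}(\Xi_j)\le\frac Ck .
$$
By Chebyshev's inequality, for large $C_2$ we have $\hat e_0\le N^{-2}$ with probability tending to one. All other inverse probability weights are bounded.

Give patient $0$ both potential outcomes equal to one, and give everyone else zero. Then $\tau=0$, but $\hat\tau^{\rm IPW}\to1$ on the event $Z_0=1$, which has probability $r$.

### A.3 Part (b) for Equal Allocation

We build a block of patients who are close to being linearly separable. For large $m$ there are $y_0,\dots,y_{2m}\in\mathbb R^m$ with two properties:

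1. Every $z$ with $\sum_iz_iy_i=0$ satisfies $\|z\|_1\ge c\sqrt m\,\|z\|_2$.
2. Every $m\times m$ minor has modulus in $[e^{-3m^2},e^{3m^2}]$.

Independent standard normal vectors have both properties with probability tending to one. The first is Kashin's theorem [20] on random subspaces of proportional dimension. For the second, a minor has the modulus of a product of $m$ chi variables. Each lies outside $[e^{-3m},e^{3m}]$ with probability $O(e^{-3m})$, and there are fewer than $2^{2m+1}$ minors.

For signs $s_0,\dots,s_{2m}$, define the cone
$$
\mathcal C=\Big\{(t,v)\in[0,\infty)^{1+2m}:\ ts_0y_0+\sum_{i\ge1}v_is_iy_i=0\Big\}.
$$
Let $\mathcal E$ be the event that $\mathcal C\neq\{0\}$ and that each of its nonzero points has $t>0$. Equivalently, the points $1,\dots,2m$ are separable by a hyperplane through the origin, but adding point $0$ destroys separability. By Cover's theorem [16], $n$ points in general position in $\mathbb R^m$ are separable with probability $\Pr\{\mathrm{Bin}(n-1,1/2)<m\}$. Hence
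$$
\Pr(\mathcal E)=\tfrac12\Pr\{\mathrm{Bin}(2m-1,1/2)=m-1\}\ge cm^{-1/2}.
$$

On $\mathcal E$, define
$$
F_b(t)=\max\Big\{\sum_{i\ge1}[H(v_i)-s_ibv_i]:\ (t,v)\in\mathcal C,\ v\in[0,1]^{2m}\Big\}.
$$
This function is concave on an interval $[0,t_{\max}]$, and $|F_b-F_0|\le2m|b|$. The maximizer $v^*(t)$ for $b=0$ is unique and continuous in $t$. It vanishes at $t=0$ and has a coordinate equal to one at $t_{\max}$. Let $t_1$ be the first $t$ with $\|v^*(t)\|_\infty=1/16$.

Property 1 gives $\|v^*(t_1)\|_1\ge t_1+c\sqrt m$, and in particular $t_1\le2m$. Property 2 and Cramer's rule, applied to the extreme rays of $\mathcal C$, give $t_1\ge e^{-6m^2}/16$. The vector $2v^*(t_1)$ is feasible at $2t_1$, and $H'>1$ on $(0,1/8]$. Hence
$$
F_0(2t_1)-F_0(t_1)\ge\|v^*(t_1)\|_1\ge c\sqrt m. \tag{6}
$$
The range of $t_1$ covers $O(m^2)$ dyadic intervals, and $\mathcal C$ is unchanged when all signs are reversed. There is therefore a nonrandom $\epsilon>0$ for which
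$$
\mathcal E'=\mathcal E\cap\{t_1/2<\epsilon\le t_1,\ s_0=1\}
$$
has probability at least $cm^{-5/2}$.

A block consists of $2m+1$ patients with covariates $\epsilon y_0,y_1,\dots,y_{2m}$. Take $m=\lceil C_3(\log N)^2\rceil$ and use $m^3$ blocks on disjoint coordinates, so that $p=m^4$. All remaining patients have covariate vector zero. With probability tending to one, $\mathcal E'$ occurs in some block. By (1), $\hat b=O_P(N^{-1/2})$.

The intercept $\hat b$ is the multiplier of the first constraint in (1). In a block where $\mathcal E'$ occurs, the weight $v_0<1$ therefore maximizes $H(v_0)-\hat bv_0+F_{\hat b}(\epsilon v_0)$. By concavity and (6), the right derivative of $F_{\hat b}$ on $[0,t_1)$ is at least $(c\sqrt m-4m|\hat b|)/t_1$. The optimality condition gives
$$
\log\frac{v_0}{1-v_0}\ge \frac{c\sqrt m}{2}-o_P(1).
$$
For large $C_3$, this treated patient has $w_0\ge N^2$, while patients outside the blocks have $w_i=2+o_P(1)$. Set $Y_i(1)=1$ for patients in the blocks and all other potential outcomes to zero. Then $\tau\to0$ and $\hat\tau^{\rm IPW}\to1$ in probability. ∎

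## Appendix B: Proof of Proposition 1

The fitted probabilities are invariant under affine maps of the covariates, so we take $\mu=0$ and $\Sigma=I$. Put $g_i=s_i\xi_i$. Then $s_i$, $R_i$ and $g_i\sim\mathcal N(0,I_p)$ are independent. Let $M$ be the matrix with rows $g_i^T$. With $x_i=(s_i,R_ig_i^T)^T$ and $\theta=(b,\theta_1^T)^T$, the maximum likelihood estimate $\hat\theta$ minimizes
$$
L(\theta)=\sum_i\rho(x_i^T\theta),\qquad\rho(u)=\log(1+e^{-u}),
$$
and $u_i=x_i^T\hat\theta$. Note that $\rho'=-v$, $\rho''=\omega$ and $|\omega'|\le\omega$.

In Appendices B and C we condition on $\max_iR_i\le N^{1/5}$. This event has probability tending to one, and the patients remain independent and identically distributed. The conditioning affects no limit in probability or in distribution, nor the limit of $EQ$, since $Q\le2$.

An event holds *with overwhelming probability* if it fails with probability $O(N^{-k})$ for every $k$. By standard concentration inequalities [21], this is true of the bounds $\|M\|\le3\sqrt N$, $\max_j\|g_j\|^2\le2p$ and $\sum_jR_j^2\le CN$. It is also true that each arm has more than $N/3+1$ patients. We write $\ell_N$ for a power of $\log N$ that may change from line to line.

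### B.1 Boundedness and Curvature

**Lemma 1.** With overwhelming probability, $L(\theta)\ge cN\|\theta\|$ for all $\theta$. For each fixed $K$, with overwhelming probability $\nabla^2L\succeq c_KNI$ on $\{\|\theta\|\le K\}$. The same statements hold when any one patient is omitted.

Since $L(0)=N\log2$, the estimate $\hat\theta$ then exists and is bounded.

*Proof.* Condition on $(s,R)$. For constants $\delta,K_0>0$, let
$$
\mathcal Y=\Big\{y:\ 0\le y_j\le K_01\{R_j\ge\delta\},\ \sum_jy_js_j/R_j=0\Big\}.
$$
Since $\rho(u)\ge\max(-u,0)$, we have $L(\theta)\ge(\delta/K_0)\max_{y\in\mathcal Y}(-y^TM\theta_1)$.

Let $g\in\mathbb R^N$ and $h\in\mathbb R^p$ be independent standard normal vectors. Gordon's comparison inequality [22] gives
$$
E\min_{\|\theta_1\|=1}\max_{y\in\mathcal Y}(-y^TM\theta_1)\ \ge\ E\max_{y\in\mathcal Y}\big(y^Tg-\|y\|\|h\|\big)-K_0\sqrt N .
$$
The maximum on the right is nonnegative. To bound it, take $y_j=\min(g_j^+,K_0)1\{R_j\ge\delta\}$ and rescale one arm by a factor $1-o_P(1)$ to satisfy the linear constraint. This is possible for $(s,R)$ in an event of overwhelming probability.

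For this choice, the limit of $(y^Tg-\|y\|\|h\|)/N$ approaches $1/2-\sqrt{\kappa/2}>0$ as $K_0\to\infty$ and $\delta\to0$. Thus the left side is at least $cN$ for suitable constants. The min–max is $K_0\sqrt N$-Lipschitz in $M$, so Gaussian concentration yields $L(\theta)\ge cN\|\theta_1\|$. Also $L(\theta)\ge N|b|/3-CN\|\theta_1\|$. Together these prove the first claim.

Now let $\|\theta\|\le K$, so that $\|M\theta_1\|^2\le9K^2N$. For each $\epsilon>0$, there are constants $\delta,K_1$ such that all but $\epsilon N$ patients have $R_j\in[\delta,1/\delta]$ and $|x_j^T\theta|\le K_1$. It suffices to show that, for every set $J$ of at least $(1-\epsilon)N$ patients with such scales, the matrix with rows $(s_j/R_j,g_j^T)$, $j\in J$, has least singular value at least $c\sqrt N$.

The first column of this matrix has norm of order $\sqrt N$. Projecting it out leaves a standard Gaussian matrix of size $(|J|-1)\times p$. For $\epsilon\le1/4$, its least singular value exceeds $0.1\sqrt N$ except with probability $e^{-c'N}$, where $c'$ does not depend on $\epsilon$. With the bound on $\|M\|$, this gives the required bound for the whole matrix. A union bound over $J$ completes the proof for small $\epsilon$. ∎

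### B.2 Omitting One Patient

Let $\theta^{(i)}$ be the fit without patient $i$. Denote its margins by $u_j^{(i)}$, its inverse probability weights by $w_j^{(i)}$, and its Hessian by $A_i$. Let $A=\nabla^2L(\hat\theta)$, and define
$$
t^{(i)}=(b_i,\sigma_i,\gamma_i)=\big(b^{(i)},\|\theta_1^{(i)}\|,\mathrm{tr}A_i^{-1}\big),\qquad t_N=\big(\hat b,\|\hat\theta_1\|,\mathrm{tr}A^{-1}\big).
$$
Put $B_i=\frac14\sum_{j\ne i}x_jx_j^T\succeq A_i$. By Lemma 1,
$$
C\ge\gamma_i\ge\mathrm{tr}B_i^{-1}\ge(p+1)^2/\mathrm{tr}B_i\ge c .
$$
We have $h_i:=x_i^T\theta^{(i)}=s_ib_i+\sigma_iR_iG_i$, where $G_i$ is standard normal and independent of $(s_i,R_i)$ and of the other patients. Define
$$
U_i=u(h_i,\gamma_iR_i^2),\qquad W_i=1+e^{-U_i}.
$$
Call patient $i$ *regular* if $R_i\le\log N$. The expected number of irregular patients is $o(N)$.

**Lemma 2.** With overwhelming probability, the following hold simultaneously.

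(a) For each regular $i$, the quantities
$$
|u_i-U_i|,\qquad \max_{j\ne i}|u_j-u_j^{(i)}|,\qquad\|t_N-t^{(i)}\|,\qquad\Big|\omega(u_i)x_i^TA^{-1}x_i-\frac{\gamma_iR_i^2\omega(u_i)}{1+\gamma_iR_i^2\omega(u_i)}\Big|
$$
are at most $CN^{-1/20}$.

(b) For each irregular $i$, we have $u_i\ge0$ and $U_i\ge0$. Hence $w_i\le2$ and $W_i\le2$.

*Proof.* Condition on the other patients. For regular $i$, the Hanson–Wright inequality [21] and Gaussian tail bounds give
$$
q_i:=x_i^TA_i^{-1}x_i=\gamma_iR_i^2+O(\ell_NN^{-1/2}),\qquad\max_{j\ne i}|x_j^TA_i^{-1}x_i|\le\ell_NN^{-3/10}.
$$
The second bound uses $\|A_i^{-1}x_j\|\le C(1+R_j)N^{-1/2}$ and $R_j\le N^{1/5}$.

Put $\tilde u=u(h_i,q_i)$ and $\tilde\theta=\theta^{(i)}+v(\tilde u)A_i^{-1}x_i$, so that $x_i^T\tilde\theta=\tilde u$. Write $\delta_j=x_j^T(\tilde\theta-\theta^{(i)})$ and $\omega_j=\omega(u_j^{(i)})$. Then $\max_{j\ne i}|\delta_j|\le\ell_NN^{-3/10}$ and $\sum_{j\ne i}\omega_j\delta_j^2\le q_i\le\ell_N$. Moreover,
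$$
\nabla L(\tilde\theta)=\sum_{j\ne i}x_j\big\{\rho'(u_j^{(i)}+\delta_j)-\rho'(u_j^{(i)})-\omega_j\delta_j\big\}.
$$
Each bracket is at most $2\omega_j\delta_j^2$ in modulus. Let $\|d\|_*^2=d^TA_id$. The Cauchy–Schwarz inequality gives
$$
|d^T\nabla L(\tilde\theta)|\le\eta_N\|d\|_*,\qquad \eta_N=\ell_NN^{-3/10}.
$$

We now use a self-concordance argument [23]. If $\|d\|_*\le8\eta_N$, then for every $j$,
$$
|x_j^Td|\le C(1+R_j)\|d\|_*\le\ell_NN^{-1/10}.
$$
Hence $\nabla^2L(\tilde\theta+d)\succeq A_i/2$ on this ball. On its boundary,
$$
L(\tilde\theta+d)-L(\tilde\theta)\ge-\eta_N\|d\|_*+\|d\|_*^2/4>0 .
$$
So $\hat\theta$ lies in the ball around $\tilde\theta$. Since $u(h,q)$ is 1-Lipschitz in $q$, the two bounds on margins follow. We also obtain $\|\hat\theta-\theta^{(i)}\|\le\ell_NN^{-1/2}$. Finally, $A-\omega(u_i)x_ix_i^T$ lies between $(1\pm CN^{-1/20})A_i$. The Sherman–Morrison formula gives the remaining bounds in (a).

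For (b), the score equations give $\hat\theta-\theta^{(i)}=v_i\bar A^{-1}x_i$. Here $\bar A$ is the average Hessian without patient $i$ on the segment joining the two fits, so $0\prec\bar A\preceq B_i$. By the Hanson–Wright inequality, $x_i^TB_i^{-1}x_i\ge cR_i^2$. If $u_i<0$, then $v_i>1/2$ and
$$
u_i\ge h_i+cR_i^2/2\ge-C-CR_i|G_i|+cR_i^2/2 .
$$
For $R_i>\log N$, the right side is positive with overwhelming probability, a contradiction. The same argument applies to $U_i$. ∎

### B.3 Convergence

For $t=(b,\sigma,\gamma)$ and bounded continuous $F$, let
$$
\bar F(t)=E\,F\big(t,S,R,u(Sb+\sigma RG,\gamma R^2)\big),\qquad \mathcal D=N^{-1}\sum_iF(t_N,s_i,R_i,u_i)-\bar F(t_N).
$$
Hölder's inequality and Lemma 1 give $N^{-1}\sum_i|u_i|^{4/3}=O_P(1)$. In particular, the empirical distribution of $(R_i,u_i)$ is tight.

Let $\mathcal D^{(1)}$ be the version of $\mathcal D$ computed without patient 1. By Lemma 2, $\mathcal D-\mathcal D^{(1)}\to0$ in probability. Exchangeability and Lemma 2 give
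$$
\begin{aligned}
E\mathcal D^2&=E\big[\mathcal D\{F(t_N,s_1,R_1,u_1)-\bar F(t_N)\}\big]\\
&=E\big[\mathcal D^{(1)}\{F(t^{(1)},s_1,R_1,U_1)-\bar F(t^{(1)})\}\big]+o(1).
\end{aligned}
$$
The last bracket has conditional mean $o(1)$ given the other patients. Hence $\mathcal D\to0$ in probability. By truncation and the moment bound, this also holds for $F=uv(u)$.

Apply this to the three exact identities
$$
\sum_is_iv_i=0,\qquad\sum_iu_iv_i=0,\qquad\sum_i\omega(u_i)x_i^TA^{-1}x_i=p+1,
$$
using Lemma 2(a) for the third, whose terms lie in $[0,1]$. The vector $t_N$ stays in a compact set on which $\gamma\ge c$. Every subsequential weak limit of $t_N$ is thus supported on solutions of $E(SV)=0$ and (3), with $U=u(Sb+\sigma RG,\gamma R^2)$.

The function $b\mapsto E(SV)$ is strictly decreasing and vanishes at zero, so $b=0$. If $\sigma=0$, then $U>0$ and $E(UV)>0$, which is impossible. Hence (3) has a positive solution. Uniqueness, proved next, gives $t_N\to(0,\sigma,\gamma)$ in probability, and part (b) follows.

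### B.4 The Scalar Equations

Gaussian integration by parts and the identity $U=\sigma RG+\gamma R^2V$ show that (3) is equivalent to
$$
E(RGV)=-\kappa\eta,\qquad E(R^2V^2)=\kappa\eta^2,\qquad\text{where }\eta=\sigma/\gamma. \tag{7}
$$

*Uniqueness.* We use a convex–concave potential of the kind in [24]:
$$
\Psi(\sigma,\eta)=E\min_u\Big\{\rho(u)+\frac{\eta(u-\sigma RG)^2}{2\sigma R^2}\Big\}-\frac{\kappa\sigma\eta}2 .
$$
The minimizer is $U$, and
$$
\partial_\eta\Psi=\frac\sigma2\Big\{\frac{E(R^2V^2)}{\eta^2}-\kappa\Big\},\qquad\partial_\sigma\Psi=-E(RGV)-\frac{E(R^2V^2)}{2\eta}-\frac{\kappa\eta}2 .
$$
Solutions of (7) are therefore stationary points of $\Psi$.

The function $\Psi$ is strictly concave in $\eta$, because $\gamma R^2V=U-\sigma RG$ is strictly increasing in $\gamma$. It is convex in $\sigma$, because the expression being minimized is jointly convex in $(u,\sigma)$. Suppose $\Psi$ were affine in $\sigma$ on an interval. Strict convexity of $\rho$ would force $U$ to be constant in $\sigma$ there. Then $(U-\sigma RG)^2/\sigma$ would be affine in $\sigma$, forcing $U=0$, which has probability zero. Thus $\Psi$ is strictly convex–concave and has at most one stationary point. This completes part (a).

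*A sign identity.* Given $R$, put $q=\gamma R^2$. The density of $U$ is
$$
f_q(u)=\phi_{\alpha q}\{u-qv(u)\}\,\{1+q\omega(u)\},
$$
where $\phi_{\alpha q}$ is the $\mathcal N(0,\alpha q)$ density. Since $v(-u)=1-v(u)=e^uv(u)$ and $\omega$ is even,
$$
\log\frac{f_q(u)}{f_q(-u)}=\frac{u+(q/2)\tanh(u/2)}{\alpha}.
$$
For odd $\psi$ it follows that
$$
E\{V\psi(U)\mid R\}=\int_0^\infty\psi(u)\,d_q(u)\,du,\qquad d_q(u)=v(u)\{f_q(u)-e^uf_q(-u)\}. \tag{8}
$$
On $(0,\infty)$, the function $d_q$ has the sign of
$$
(q/2)\tanh(u/2)-(\alpha-1)u. \tag{9}
$$
If $\alpha\le1$, then $d_q>0$ and $E(UV)>0$, contradicting (3). Hence $\alpha>1$.

*The limit $\kappa\uparrow1/2$.* Let $G_-=\max(-G,0)$, and let $\|\cdot\|_2$ denote the $L^2$ norm. By (7), the unit vectors $RV/\|RV\|_2$ and $\sqrt2G_-$ have inner product at least $\sqrt{2\kappa}$. Hence
$$
RV/\|RV\|_2\to\sqrt2\,G_-\quad\text{in }L^2. \tag{10}
$$
If $\gamma$ stayed bounded along a sequence, so would $\sigma$, by (7). Then $RV$ would have a strictly positive subsequential limit, contradicting (10). Therefore $\gamma\to\infty$ and $\sigma^2=\alpha\gamma\to\infty$.

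Suppose that $\alpha\le K$ along a sequence, and write $h=\sigma RG=\sqrt{\alpha q}\,G$. If $U<0$, then $UV\ge U\ge h+q/2$. The negative part of $\sqrt\gamma\,UV$ is thus at most
$$
R^{-1}\sqrt q\,\big(\sqrt{Kq}\,|G|-q/2\big)^+\le C|G|^3/R,
$$
which is integrable.

For fixed $R$ and $G<0$, the equation $U=h+qV$ forces $U\to\infty$. Eventually $V\ge|h|/q$, so $\sqrt\gamma\,UV\ge|G|U/R\to\infty$. Fatou's lemma gives $\sqrt\gamma\,E(UV)\to\infty$, contradicting (3). This proves part (c). ∎

## Appendix C: Proofs of Theorems 2–4

Under (4), conditionally on $(X,Z)$, either estimator satisfies
$$
\hat\tau-\tau\sim\mathcal N(\beta^T\Delta,\ \sigma_y^2Q),\qquad\Delta=\sum_is_ia_iX_i, \tag{11}
$$
provided both arms have positive total weight.

### C.1 Proof of Theorem 2

By (1), $\Delta^{\rm OW}=0$ and $a_i=2v_i/\sum_jv_j$. Part (a) follows from Proposition 1(b) and (11).

For (b), write
$$
E\{Y(z)\mid X\}=m_z(\varrho)+f_z(X),\qquad m_z(\varrho)=E\{Y(z)\mid\varrho\},
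$$
and put $\bar m=(m_0+m_1)/2$. Let $\varepsilon_i=Y_i-E(Y_i\mid X_i,Z_i)$. Then
$$
\frac{\sum_iv_i}{2}(\hat\tau^{\rm OW}-\tau)=\sum_is_iv_i\varepsilon_i+\sum_is_iv_if_{Z_i}(X_i)+\sum_is_iv_i\bar m(\varrho_i)+\frac12\sum_iv_i\{\tau(\varrho_i)-\tau\}.
$$
The factor on the left is of order $N$. The first sum is $O_P(\sqrt N)$, by conditioning on $(X,Z)$. The last is $O_P(N[\mathrm{Var}\{\tau(\varrho)\}]^{1/2})$. It remains to show that the two middle sums are $O_P(\sqrt N)$.

*The second sum.* Condition on $Z$ and the Gram matrix of the $X_i$. This fixes the weights and leaves a uniformly random common rotation of the $X_i$. On each sphere $f_z$ has mean zero, so it expands in spherical harmonics of degrees $k\ge1$. Let $f_{ik}$ be the degree-$k$ component for patient $i$, and let $\Gamma_{ij}$ be the cosine of the angle between $X_i$ and $X_j$. By the Funk–Hecke formula [25], the conditional second moment of the sum is
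$$
\sum_{k\ge1}\sum_{i,j}s_iv_is_jv_j\langle f_{ik},f_{jk}\rangle P_k(\Gamma_{ij}).
$$
Here $P_k(t)=E\{t+\mathrm i\sqrt{1-t^2}\,\chi\}^k$, where $\chi$ is one coordinate of a uniform unit vector in $\mathbb R^{p-1}$.

We have $P_1(t)=t$ and $\|\Gamma\|=O_P(1)$. For $k\ge2$, the formula gives $|P_k(t)|\le t^2+1/(p-1)$. The absolute row sums of $\{P_k(\Gamma_{ij})\}$ are then at most $\|\Gamma\|+N/(p-1)$. All these matrices therefore have operator norm $O_P(1)$, uniformly in $k$. The conditional second moment is at most $O_P(1)\sum_{i,k}\|f_{ik}\|^2=O_P(N)$.

*The third sum.* Let $\theta^\circ$ minimize $L$ subject to $b=0$, with overlap weights $v_i^\circ$. These weights and the $\varrho_i$ depend only on $(R_j,g_j)_j$, so they are independent of the signs. Hence $\sum_is_iv_i^\circ\bar m(\varrho_i)$ and $\|\nabla L(\theta^\circ)\|=|\sum_is_iv_i^\circ|$ are both $O_P(\sqrt N)$. Lemma 1 gives $\|\hat\theta-\theta^\circ\|=O_P(N^{-1/2})$. Since $v$ is decreasing and $1/4$-Lipschitz,
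$$
4\sum_i(v_i-v_i^\circ)^2\le\nabla L(\theta^\circ)^T(\theta^\circ-\hat\theta)=O_P(1).
$$
The Cauchy–Schwarz inequality gives $\sum_is_i(v_i-v_i^\circ)\bar m(\varrho_i)=O_P(\sqrt N)$. ∎

### C.2 Proof of Theorem 3

For $t=(b',\sigma',\gamma')$, let $T_t(y)=\Pr\{u(b'+\sigma'RG,\gamma'R^2)<-y\}$.

**Lemma 3.** As $y\to\infty$ and $t\to(0,\sigma,\gamma)$ jointly, $-\partial_y\log T_t(y)\to\zeta$.

*Proof.* Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail. Then
$$
T_t(y)=E\,\bar\Phi(x),\qquad x=\frac{y+b'+\gamma'v(-y)R^2}{\sigma'R}.
$$
Consequently,
$$
-\partial_y\log T_t(y)=E^*\Big\{\frac{\phi(x)}{\bar\Phi(x)}\cdot\frac{1+\gamma'\omega(y)R^2}{\sigma'R}\Big\},
$$
where $E^*$ reweights the distribution of $R$ in proportion to $\bar\Phi(x)$. Since $x\ge c\sqrt y$ uniformly in $R$, we have $\phi(x)/\bar\Phi(x)=x\{1+o(1)\}$ uniformly. If $R$ is bounded, the right side is at least $cy$ and tends to infinity.

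Otherwise put $R^2=yz$. The integrand is
$$
\{1+o(1)\}\,\sigma^{-2}(z^{-1}+\gamma)\{1+\gamma'y\,\omega(y)z\},
$$
and $y\,\omega(y)\to0$. Uniformly on compact subsets of $(0,\infty)$, the unnormalized density of $z$ under $E^*$ is $\exp[-y\{I(z)+o(1)\}]$, where
$$
I(z)=\frac{(1+\gamma z)^2}{2\sigma^2z}+\lambda z .
$$
For all $z$ we have $\bar\Phi(x)\le\exp\{-cy(z+1/z)\}$. This makes the contributions of very small and very large $z$ negligible, even after multiplication by the integrand. The function $I$ has the unique minimizer $z_*=(\gamma^2+2\lambda\sigma^2)^{-1/2}$. By Laplace's method, the limit is $(z_*^{-1}+\gamma)/\sigma^2=\zeta$. ∎

Suppose $\zeta<\infty$ and fix $\epsilon>0$. By Lemma 3 there are a constant $x_0$ and a neighborhood $\mathcal O$ of $(0,\sigma,\gamma)$ with the following property. If $t^{(i)}\in\mathcal O$, the tail $\bar T$ of $W_i$, given $s_i$ and the other patients, satisfies $\bar T(x_0)\ge c$ and
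$$
(x'/x)^{-\zeta-\epsilon}\le\bar T(x')/\bar T(x)\le(x'/x)^{-\zeta+\epsilon},\qquad x'\ge x\ge x_0. \tag{12}
$$
If $\zeta=\infty$, the upper bound holds with any finite exponent.

Here $\bar T$ is computed under the original law of $R$. By the proof of Lemma 2(b), restricting to $R\le\log N$ or conditioning on $R\le N^{1/5}$ changes $\bar T(x)$, for $x\ge2$, only by a factor $1+o(1)$ and a term smaller than every power of $1/N$. With probability tending to one, $t^{(i)}\in\mathcal O$ for all regular $i$ simultaneously.

*Moments of the weights.* By Lemma 2, with probability tending to one, $w_i\le2+2W_i1\{t^{(i)}\in\mathcal O\}$ for all $i$. Together with (12), this gives
$$
\sum_iw_i^k=O_P(N)\qquad\text{for every }0<k<\zeta. \tag{13}
$$

*The largest weight.* We claim that, for $\zeta<\infty$ and $0<x<1/\zeta$,
$$
\Pr(\max_iw_i\le N^x)\to0. \tag{14}
$$
Define
$$
\mathcal B_i=\big\{t^{(i)}\in\mathcal O,\ \max_{j\ne i}w_j^{(i)}\le2N^x\big\},\qquad\mathcal C_i=\big\{R_i\le\log N,\ W_i>8N^x\big\}.
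$$
On the event of Lemma 2, $\mathcal B_i\cap\mathcal C_i$ implies that $w_i>4N^x$ and that $w_j<3N^x$ for all $j\ne i$. These events are therefore disjoint there, and $N\Pr(\mathcal B_1\cap\mathcal C_1)\le1+o(1)$.

The event $\mathcal B_1$ depends only on the other patients. Hence (12) gives $\Pr(\mathcal B_1)\le CN^{x(\zeta+\epsilon)-1}$, which tends to zero for small $\epsilon$. Up to an event of vanishing probability, $\max_iw_i\le N^x$ implies $\mathcal B_1$. This proves (14).

*Residual imbalance.* We have $\Delta=\sum_ia_iR_ig_i$. A common rotation of the $g_i$ changes neither their joint law nor the weights. Conditionally on $s$, $R$ and $MM^T$, the second moment of $\beta^T\Delta$ is therefore
$$
\|\beta\|^2\|\Delta\|^2/p\le C\sum_ia_i^2R_i^2, \tag{15}
$$
where the inequality holds on $\{\|M\|\le3\sqrt N\}$. Each arm has total weight at least $N/3$, so $a_i\le3w_i/N$.

*Part (a).* By (13) with some $k>2$ and Proposition 1(b), each arm total divided by $N$ tends to $E(W)/2$, and $N^{-1}\sum_iw_i^2\to E(W^2)$. Hence $NQ\to4D^{\rm IPW}$.

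Since $\alpha>1$, the condition $\zeta>2$ forces $\lambda>0$, so $R$ has all moments. Hölder's inequality and (13) give $\sum_iw_i^2R_i^2=O_P(N)$. By (15), $\beta^T\Delta=O_P(N^{-1/2})$. The conclusions follow from (11), because shifting a centered normal distribution cannot increase the probability of a symmetric interval.

*Part (b).* For $k<\zeta\le2$ we have $\sum_iw_i^2\le(\sum_iw_i^k)^{2/k}$. Thus (13) and (14) give $\sum_iw_i^2=N^{2/\zeta+o_P(1)}$. In the same way, (13) shows that each arm total is $N^{1+o_P(1)}$ when $\zeta\ge1$. Hence $Q=N^{2/\zeta-2+o_P(1)}$.

By Lemma 2(b),
$$
\sum_ia_i^2R_i^2\le(\log N)^2Q+O_P(1/N),
$$
and $Q\ge4/N$. Equations (11) and (15) now give $|\hat\tau^{\rm IPW}-\tau|=Q^{1/2}N^{o_P(1)}$.

*Part (c).* The limit $1-\zeta$ per arm is the classical participation ratio of independent heavy-tailed variables [26]. The fitted weights are dependent, so we argue by omitting one patient.

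Let $S_i$ be the larger of $N/3$ and $\sum_{j\ne i,\,Z_j=Z_i}w_j^{(i)}$. By Lemma 2, with overwhelming probability,
$$
a_i=\{1+o(1)\}\,W_i/(W_i+S_i)
$$
uniformly over regular patients. For irregular patients, both $a_i$ and $W_i/(W_i+S_i)$ are at most $6/N$, so their total expected contribution is $o(1)$. Since $\sum_ia_i^k\le2$, we obtain, for $k=1,2$,
$$
E\sum_ia_i^k=\sum_iE\Big[1\{t^{(i)}\in\mathcal O\}\Big(\frac{W_i}{W_i+S_i}\Big)^k\Big]+o(1). \tag{16}
$$
For the same reason, we may use the original law of $R_i$ in the $i$th term.

Given $s_i$ and the other patients, the $k$th power has expectation
$$
\int_0^\infty\bar T(S_ix)\,\frac{kx^{k-1}}{(1+x)^{k+1}}\,dx .
$$
Take $\epsilon<1-\zeta$. The range $S_ix<x_0$ contributes $O(1/S_i)$, which is $o\{\bar T(S_i)\}$ by (12). On the remaining range, (12) bounds $\bar T(S_ix)/\bar T(S_i)$ between $x^{-\zeta-\epsilon}$ and $x^{-\zeta+\epsilon}$. Therefore, uniformly on $\{t^{(i)}\in\mathcal O\}$, the integral divided by $\bar T(S_i)$ approaches
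$$
I_k=k\,\mathrm B(k-\zeta,1+\zeta)
$$
as $N\to\infty$ and then $\epsilon\to0$. Here $\mathrm B$ is the beta function, and $I_2/I_1=1-\zeta$.

The left side of (16) tends to 2 when $k=1$. It follows that $EQ\to2(1-\zeta)$. Because $Q\le2$, the probability that $Q\ge1-\zeta$ stays bounded away from zero. Inconsistency and the limit of the mean squared error follow from (11).

*Part (d).* When $\lambda=0$, (5) gives $\zeta=2/\alpha$. In general, $\zeta\le2/\alpha+\sqrt{2\lambda}/\sigma$. Both claims follow from Proposition 1(c). ∎

### C.3 Proof of Theorem 4

Let $R\equiv1$, so that $q=\gamma$ and $\zeta=\infty$. Since $U\ge\sigma G$, all moments of $W$ are finite.

The function (9) is strictly concave on $(0,\infty)$ and vanishes at zero. By (3) and (8), $\int_0^\infty u\,d_\gamma(u)\,du=0$. Hence $d_\gamma$ is positive on some interval $(0,u_*)$ and negative on $(u_*,\infty)$. For odd $\psi$,
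$$
E\{V\psi(U)\}=\int_0^\infty\Big\{\frac{\psi(u)}u-\frac{\psi(u_*)}{u_*}\Big\}u\,d_\gamma(u)\,du .
$$
This is positive if $\psi(u)/u$ is strictly decreasing on $(0,\infty)$, and negative if it is strictly increasing.

First take $\psi(u)=\tanh(u/2)=1-2v(u)$. This gives $E(V^2)<E(V)/2$, and so
$$
D^{\rm OW}=\frac{E(V^2)}{(EV)^2}<\frac1{4E(V^2)} .
$$
Next take $\psi(u)=2\sinh u$, for which $v(u)\psi(u)=1-e^{-u}$. This gives $E(W)>2$. Since $WV=W-1$, the Cauchy–Schwarz inequality yields
$$
D^{\rm IPW}\ge\frac{\{E(WV)\}^2}{(EW)^2\,E(V^2)}=\frac{(1-1/EW)^2}{E(V^2)}>\frac1{4E(V^2)} .
$$

By (7), $\{E(GV)\}^2=\kappa E(V^2)$. The bounded nonconstant variable $V$ is not affine in $G$, so Bessel's inequality gives $(EV)^2+\kappa E(V^2)<E(V^2)$. This is the bound $D^{\rm OW}>1/(1-\kappa)$. The comparison of probabilities follows from Theorems 2(a) and 3(a).

For (b), equation (10) gives
$$
E(V)/\|V\|_2\to\sqrt2\,E(G_-)=\pi^{-1/2},
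$$
so $D^{\rm OW}\to\pi$. Since $V\le1$ while $G_-$ is unbounded, (10) also forces $E(V^2)\to0$. Hence $D^{\rm IPW}\to\infty$. ∎
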